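\documentclass[fleqn,10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{\textbf{The General Solution of the NLS Equations with Self-Consistent
Sources and the Growth of Its Mass}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Darboux transformation with two arbitrary functions of time per
source for the AKNS equation with self-consistent sources. It extends the
transformation of Shao and Zeng, which has one function per source, and locally it
gives every smooth solution. For the focusing NLS equation it is a global bijection,
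and it solves the initial-boundary value problem for arbitrary boundary values of
the sources. The additional freedom is measured by an invariant, the twist, which
vanishes for all solutions obtained by finite Darboux transformations. For a
Schwartz seed and nonvanishing sources, the mass stays finite exactly when the twist
vanishes. For twists of constant phase, and for twisted analytic sources at small
times, we prove the law
$\int_{-L}^{L}|q|^2dx\sim4\sum_j(\R\lambda_j)^2L/\log L$.
\end{abstract}

\section{Introduction}

The nonlinear Schr\"odinger equation with self-consistent sources (NLSESCS) couples
the NLS field to eigenfunctions of its own spectral problem. Systems of this kind
occur in resonant optics and in plasma physics \cite{CLL}. Mel'nikov \cite{Mel}
integrated the equation by inverse scattering and found that sources can create and
annihilate solitons.

Shao and Zeng \cite{SZ} obtained a binary Darboux transformation which adds sources
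to a solution, with one arbitrary function of $t$ for each source. From it they
derived solitons and positons. Chvartatskyi, Dimakis and M\"uller-Hoissen \cite{CDM}
extended the construction to matrix equations and matrices of arbitrary functions.
Fokas and Latifi \cite{FL} treated forcing by products of Jost solutions on the
continuous spectrum. However, a source solves a $2\times2$ system in $x$, so it
carries \emph{two} functions of $t$. We shall see that Darboux matrices rational in
the spectral parameter cannot account for both.

In this paper we find and analyze the remaining solutions. In Section 2 we construct,
for the AKNS equation with self-consistent sources (AKNSESCS), a transformation whose
Darboux matrix may have essential singularities. It yields all solutions locally. In
Section 3 we prove that it is a global bijection for the focusing equation
(NLS$^-$ESCS), and we solve the initial-boundary value problem. In Section 4 we
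characterize the solutions of finite mass and determine the exact growth of the mass
for a large class of the others (Theorem \ref{mass}). The growth constant depends
only on the spectral parameters of the sources. It does not depend on the initial
data, on the strength of the sources, or on the elapsed time.

Our construction uses the dressing method \cite{ZS} and the global Birkhoff
factorization of Brander \cite{Br}. Time equations with a pole, and the resulting
essential singularities, were used by Sakhnovich \cite{Sa} for second harmonic
generation and by Li and Miller \cite{LM} for the Maxwell--Bloch system. NLS solutions
with infinitely many solitons were constructed by other means in \cite{Ka,LLT}. We
know of no earlier form of the $L/\log L$ law.

\section{Darboux transformation for the AKNS equation with self-consistent sources}

All functions of $x,t$ are smooth, and no decay is imposed on the sources. The
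AKNSESCS is
\begin{equation}\label{akns}
\begin{aligned}
&q_t=-i(q_{xx}-2q^2r)+\sum_{j=1}^n(\varphi_j^{(1)})^2,\qquad
r_t=i(r_{xx}-2qr^2)+\sum_{j=1}^n(\varphi_j^{(2)})^2,\\
&\varphi_{j,x}=U(\lambda_j)\varphi_j,\qquad j=1,\dots,n,
\end{aligned}
\end{equation}
where the $\lambda_j$ are distinct constants and
\[
U=-\lambda\sigma_3+Q,\qquad
Q=\begin{pmatrix}0&q\\r&0\end{pmatrix},\qquad \sigma_3={\rm diag}(1,-1).
\]
Put $W(f,h)=f^{(1)}h^{(2)}-f^{(2)}h^{(1)}$ and define the matrix $H(f)$ by
$H(f)h=\frac12W(f,h)f$. Then $H(Pf)=PH(f)P^{-1}$ if $\det P=1$. Given the equations
for the $\varphi_j$, the first line of (\ref{akns}) is the compatibility condition
of the Lax pair \cite{SZ}
\begin{equation}\label{lax}
\psi_x=U\psi,\qquad \psi_t=(V+B[\varphi])\psi,
\end{equation}
\[
V=i(-2\lambda^2\sigma_3+2\lambda Q+qr\sigma_3-\sigma_3Q_x),\qquad
B[\varphi]=\sum_{j}\frac{H(\varphi_j)}{\lambda-\lambda_j}.
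\]
A bar marks transformed quantities, and $*$ denotes complex conjugation.

\subsection{Transformation with two arbitrary functions per source}

Fix a circle $\Gamma$ centered at $0$ and enclosing all $\lambda_j$. A \emph{loop} is
an $SL_2(\mathbb C)$-valued function holomorphic near $\Gamma$. It is \emph{positive}
if it extends holomorphically inside $\Gamma$. It is \emph{negative} if it extends
holomorphically outside, with value $I$ at $\infty$. We use the following form of
Birkhoff's theorem \cite[Ch.~8]{PS}. A factorization of a loop into a negative and a
positive loop, in a given order, is unique if it exists. It exists for an open set
of loops, and the factors depend smoothly on parameters. Finding them is a linear
problem.

\begin{lemma}\label{dress}
Let $\psi$ be an invertible matrix with $\psi_x=U\psi$ and
$\psi_t=(V+O(\lambda^{-1}))\psi$ near $\lambda=\infty$. Let
$G=I+G_1/\lambda+\cdots$ be a negative loop depending on $x,t$, and put
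$\bar\psi=G\psi$. If $\bar\psi_x\bar\psi^{-1}$ is a polynomial in $\lambda$, then
$\bar\psi_x=\bar U\bar\psi$ and $\bar\psi_t=(\bar V+O(\lambda^{-1}))\bar\psi$, where
\begin{equation}\label{pot}
\bar q=q+2(G_1)_{12},\qquad \bar r=r-2(G_1)_{21},\qquad
\bar q\bar r=qr-2\partial_x(G_1)_{11}.
\end{equation}
\end{lemma}
\pf The polynomial part of $GUG^{-1}$ is $-\lambda\sigma_3+\bar Q$ with
$\bar Q=Q+[\sigma_3,G_1]$. This gives the $x$-equation and the first two formulas.
The third is the $(1,1)$ entry of $G_x=\bar UG-GU$ at order $\lambda^{-1}$. Up to
$O(\lambda^{-1})$,
\[
\bar\psi_t\bar\psi^{-1}=GVG^{-1}=-2i\lambda^2\sigma_3+2i\lambda\bar Q+K_0,
\qquad\tr K_0=0 .
\]
Since $\tr(GVG^{-1})^2=\tr V^2=-8\lambda^4+O(\lambda)$, we have
$\tr(\sigma_3K_0)=2i\bar q\bar r$. The compatibility condition at order $\lambda$
gives $[\sigma_3,K_0]=-2i\bar Q_x$. Hence
$K_0=i(\bar q\bar r\sigma_3-\sigma_3\bar Q_x)$. \qed

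Let the \emph{seed} $(q,r)$ solve (\ref{akns}) with $n=0$ on a rectangle containing
the origin. Let $\Phi(x,t,\lambda)$ be the matrix solution of its Lax pair with
$\Phi(0,0,\lambda)=I$; it is entire in $\lambda$. Choose arbitrary functions
$v_1(t),\dots,v_n(t)$ with values in $\mathbb C^2$, and define $g(t,\lambda)$ by
\begin{equation}\label{g}
g_t=B[v]\,g,\qquad g(0,\lambda)=I .
\end{equation}
This is a negative loop, holomorphic for $\lambda\ne\lambda_j$. We factorize
$\Phi g^{-1}=G^{-1}\Psi$, that is,
\begin{equation}\label{fac}
G\Phi=\Psi g,\qquad G\ \text{negative},\quad\Psi\ \text{positive}.
\end{equation}
This is possible on an open set containing $t=0$, where $G=I$. By (\ref{fac}), $\Psi$
is entire and $G$ is holomorphic for $\lambda\neq\lambda_j$.

\begin{theorem}\label{local}
{\rm(1)} Wherever (\ref{fac}) holds, the functions $\bar q,\bar r$ of (\ref{pot}) and
\begin{equation}\label{src}
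\varphi_j=\Psi(x,t,\lambda_j)\,v_j(t),\qquad j=1,\dots,n,
\end{equation}
solve (\ref{akns}). At $t=0$ we have $(\bar q,\bar r)=(q,r)$.

{\rm(2)} Near the origin, every solution of (\ref{akns}) has this form for exactly
one choice of $(q,r,v_1,\dots,v_n)$.
\end{theorem}
\pf (1) Put $\psi=G\Phi=\Psi g$. The matrix $\psi_x\psi^{-1}=\Psi_x\Psi^{-1}$ is
entire and $O(\lambda)$, so Lemma \ref{dress} applies. Thus $\Psi_x=\bar U\Psi$, which
gives the equations for $\varphi_j$. The matrix
\[
\psi_t\psi^{-1}=\Psi_t\Psi^{-1}+\Psi B[v]\Psi^{-1}
\]
has only simple poles $\lambda_j$, with residues $H(\varphi_j)$. By Lemma \ref{dress}
and Liouville's theorem it equals $\bar V+B[\varphi]$. So $\psi$ solves (\ref{lax})
for the new functions.

(2) Let $(\bar q,\bar r,\varphi_j)$ solve (\ref{akns}), and let $\psi$ solve its Lax
pair with $\psi(0,0,\lambda)=I$. Near the origin we can factorize
\begin{equation}\label{two}
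\psi=G\Phi,\qquad \psi|_{x=0}=Pg,
\end{equation}
with $G,g$ negative and $\Phi,P$ positive, hence entire. Apply Lemma \ref{dress} to
$\Phi=G^{-1}\psi$. As $\Phi_t\Phi^{-1}$ is entire, $\Phi$ solves the source-free Lax
pair of some $(q,r)$, and $\Phi(0,0,\lambda)=I$. The matrix
\[
g_tg^{-1}=P^{-1}(\bar V+B[\varphi])|_{x=0}\,P-P^{-1}P_t
\]
vanishes at $\infty$ and has only simple poles. It therefore equals $B[v]$ with
$v_j=P(t,\lambda_j)^{-1}\varphi_j(0,t)$.

The matrix $\Psi=\psi g^{-1}$ solves $\Psi_x=\bar U\Psi$ with $\Psi|_{x=0}=P$, so it is
entire. This gives (\ref{fac}). Both sides of (\ref{src}) solve the same
$x$-equation and agree at $x=0$, so (\ref{src}) holds too. Finally, the solution
determines $\psi$, and $\psi$ determines the factors in (\ref{two}). This proves
uniqueness. \qed

\noindent\textbf{Example of solution.} Let $n=1$ and $v_1=\sqrt{\dot k(t)}\,e$, where
$e$ is a constant vector and $k(0)=0$. Then $g=I+kH(e)/(\lambda-\lambda_1)$. Put
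$f=\Phi e$ and $\sigma=\frac12W(f,\partial_\lambda f)$, both evaluated at $\lambda_1$,
and put $c=-1/k$. The pole of $G\Phi g^{-1}$ cancels for
\[
G=I-\frac{H(f)}{(\lambda-\lambda_1)(c+\sigma)},\qquad\text{so}\qquad
\bar q=q-\frac{(f^{(1)})^2}{c(t)+\sigma}.
\]
This is the transformation of \cite{SZ}.

\subsection{The twist of a source}

Let $R_j$ and $B_j$ be the values at $\lambda_j$ of the regular parts of
$\bar V+B[\varphi]$ and $B[v]$. We call
\[
\omega_j=W(\varphi_j,\ \varphi_{j,t}-R_j\varphi_j)
\]
the \emph{twist} of the $j$-th source. The constant term of
$\Psi_t=(\bar V+B[\varphi])\Psi-\Psi B[v]$ at $\lambda_j$ gives
\[
\varphi_{j,t}-R_j\varphi_j=\Psi(\dot v_j-B_jv_j)+H(\varphi_j)\Psi_\lambda v_j .
\]
The last term is parallel to $\varphi_j$. Hence the twist depends on $t$ only, and
\begin{equation}\label{twist}
\omega_j(t)=W(v_j,\ \dot v_j-B_jv_j).
\end{equation}

\begin{lemma}\label{pole}
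Let $\eta\ne0$ solve $\eta_t=(H(v)/s+C(t,s))\eta$, where $C$ is holomorphic at $s=0$.
If $\eta$ is meromorphic at $s=0$, with bounded pole order for $t$ in an interval,
then $W(v,\dot v-C(t,0)v)=0$ on that interval.
\end{lemma}
\pf On any subinterval write $\eta=s^{-k}(\eta_0+s\eta_1+\cdots)$ with
$\eta_0\not\equiv0$. Then $H(v)\eta_0=0$ and $\dot\eta_0=H(v)\eta_1+C(t,0)\eta_0$.
Where $v$ and $\eta_0$ are nonzero, the first equation makes them parallel, and the
second gives the claim. Where $v=0$ the claim is trivial. So it holds on a dense
set. \qed

\noindent\textbf{Remark.} Suppose that a solution comes from a source-free seed by a
Darboux matrix rational in $\lambda$ and of bounded degree, as in the $N$-fold
formulas of \cite{SZ}. Lemma \ref{pole}, applied to (\ref{lax}), shows that all its
twists vanish. By (\ref{twist}), a general choice of the $v_j$ gives a solution
outside this class.

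\section{Darboux transformation for the NLS equations with self-consistent sources}

\subsection{Reductions}

Let $\sigma_1$ be the matrix that exchanges the two components. The reduction $r=q^*$
of \cite{SZ} corresponds to the symmetry
$\sigma_1F(-\lambda^*)^*\sigma_1=F(\lambda)$ of loops. By uniqueness, factors inherit
it. So Theorem \ref{local} restricts to the defocusing equation. There the solutions
may have poles, as the positons of \cite{SZ} do.

From now on we consider the NLS$^-$ESCS
\begin{equation}\label{nls}
q_t=-i(q_{xx}+2|q|^2q)+\sum_{j=1}^m\big[(\varphi_j^{(1)})^2-(\varphi_j^{(2)*})^2\big],
\qquad\varphi_{j,x}=U(\lambda_j)\varphi_j,
\end{equation}
with $r=-q^*$, distinct $\lambda_j$, and $a_j:=\R\lambda_j>0$. This is (\ref{akns})
with the $2m$ poles $\lambda_j,-\lambda_j^*$ and the sources
$\varphi_j,\varphi_j'$, where $f'=i(-f^{(2)*},f^{(1)*})^T$. Note that
$H(f')=H(f)^\dagger$. We attach $v_j'$ to the pole $-\lambda_j^*$.

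Put $F^\#(\lambda)=F(-\lambda^*)^\dagger$, and call a loop \emph{unitary} if
$F^\#F=I$. Brander's theorem \cite[Theorem 1 and Remark 1]{Br}, for the group $SU(2)$,
states that every unitary loop factorizes into a negative and a positive unitary
loop, in either order.

\begin{theorem}\label{global}
Let $\mathbb T$ be an interval containing $0$. Let $q$ range over the solutions of
the source-free NLS$^-$ equation on $\mathbb R\times\mathbb T$, and let
$v_1,\dots,v_m$ range over the functions $\mathbb T\to\mathbb C^2$. Then
$(q,v)\mapsto(\bar q,\varphi)$ is a bijection onto the set of all smooth solutions of
(\ref{nls}) on $\mathbb R\times\mathbb T$.
\end{theorem}
\pf We have $U^\#=-U$, $V^\#=-V$ and $B^\#=-B$. Hence all loops factorized in
(\ref{fac}) and (\ref{two}) are unitary. The factorizations exist everywhere, so the
proof of Theorem \ref{local} is global. The reduction is preserved in both
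directions. Indeed, unitarity gives $G_1^\dagger=G_1$, and so $\bar r=-\bar q^*$. With
$\det\Psi=1$ it also gives $\Psi(-\lambda_j^*)v_j'=(\Psi(\lambda_j)v_j)'$. \qed

\subsection{Estimates for the Darboux matrix}

We use the operator norm; on $SL_2(\mathbb C)$ it satisfies $\|F^{-1}\|=\|F\|\ge1$.
The Green function of the right half-plane with pole $\lambda_j$ is
\[
\Lambda_j(\lambda)=\log\Big|\frac{\lambda+\lambda_j^*}{\lambda-\lambda_j}\Big|,\qquad
\Lambda_j(\lambda)=\frac{2a_j}{\lambda}+O(\lambda^{-2})\quad(\lambda\to+\infty).
\]

\begin{lemma}\label{green}
Let $G$ be a unitary negative loop, holomorphic for
$\lambda\neq\lambda_j,-\lambda_j^*$. Suppose that $\log\|G\|\le\kappa_j\Lambda_j$ on a
small circle around $\lambda_j$, for each $j$. Then
$\log\|G\|\le\sum\kappa_j\Lambda_j$ in the right half-plane outside these circles, and
$\|G_1\|\le2\sum a_j\kappa_j$.
\end{lemma}
\pf The function $\log\|G\|$ is subharmonic and vanishes on the imaginary axis and at
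$\infty$. The maximum principle gives the first bound. Since $G_1$ is Hermitian and
traceless, $\log\|G\|=\|G_1\|/\lambda+O(\lambda^{-2})$ as $\lambda\to+\infty$. This
gives the second. \qed

Fix $t$. Let $Y(x,\lambda)$ and $\bar Y(x,\lambda)$ be the fundamental matrices of the
$x$-equations for $q$ and $\bar q$, equal to $I$ at $x=0$. Since $Q^\dagger=-Q$, both
have norm at most $e^{|x|\R\lambda}$ for $\R\lambda\ge0$. Moreover
\begin{equation}\label{inter}
G(x,\lambda)=\bar Y(x,\lambda)\,G(0,\lambda)\,Y(x,\lambda)^{-1},\qquad
|\bar q|^2-|q|^2=2\partial_x(G_1)_{11}.
\end{equation}

\begin{proposition}\label{rough}
For any seed, any $v_j$ and fixed $t$, as $|x|\to\infty$,
\[
\log\|G(x,\lambda)\|+|\bar q-q|+\Big|\int_0^x(|\bar q|^2-|q|^2)\,dx\Big|
=O\Big(\frac{|x|}{\log|x|}\Big),
\]
locally uniformly for $\R\lambda>0$, $\lambda\ne\lambda_1,\dots,\lambda_m$.
\end{proposition}
\pf By (\ref{g}) and (\ref{fac}), $\log\|G(0,\lambda)\|\le C/|\lambda-\lambda_j|$ near
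$\lambda_j$. On the circle $|\lambda-\lambda_j|=1/|x|$, (\ref{inter}) then gives
$\log\|G(x,\lambda)\|\le C|x|$, while $\Lambda_j=\log|x|+O(1)$. Apply Lemma
\ref{green}. \qed

\subsection{The initial-boundary value problem}

\begin{theorem}\label{ibvp}
Let $q$ be a seed on $\mathbb R\times\mathbb T$, and let
$b_1,\dots,b_m:\mathbb T\to\mathbb C^2$ be arbitrary. There is exactly one $v$ for
which $\varphi_j(0,t)=b_j(t)$ on $\mathbb T$ for all $j$. Hence the solutions of
(\ref{nls}) with initial value $q_0$ and boundary values $b_j$ correspond one-to-one
to the solutions of the source-free equation with initial value $q_0$.
\end{theorem}
\pf Take $V$ at $x=0$. Let $(\cdot)_+$ denote the polynomial part at $\infty$. If
$\varphi_j(0,t)=b_j$, then $F=G|_{x=0}$ solves
\begin{equation}\label{F}
F_t=\big((FVF^{-1})_++B[b]\big)F-FV,\qquad F(0)=I .
\end{equation}
Consider the Banach algebra of matrix functions holomorphic outside $\Gamma$,
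including $\infty$, and continuous up to $\Gamma$. The right side of (\ref{F}) belongs
to this algebra and vanishes at $\infty$. It is Lipschitz on sets where $F$ and
$F^{-1}$ are bounded. So there is a unique local solution $F=I+F_1/\lambda+\cdots$, and
$\det F=1$. It is unitary, because $(F^\#)^{-1}$ solves the same problem. Read as a
linear equation for each $\lambda$, (\ref{F}) continues $F$ holomorphically to all
$\lambda\ne\lambda_j,-\lambda_j^*$.

We now bound $F$. We have
\[
(FVF^{-1})_+=-2i\lambda^2\sigma_3+2i\lambda(Q+[\sigma_3,F_1])+K_0,
\]
and unitarity gives $K_0^\dagger=-K_0$. Only the Hermitian part of a coefficient matrix
affects the growth of norms. Hence, on bounded time intervals,
\[
\log\|F(t,\lambda)\|\le C+C\Big|\int_0^t\|F_1(t')\|\,dt'\Big|
\]
on $\Gamma$ and on fixed small circles around the $\lambda_j$. By Lemma \ref{green},
$\|F_1(t)\|$ satisfies a bound of the same form. Gronwall's inequality bounds $F_1$,
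and then $F$. Thus $F$ exists on all of $\mathbb T$.

Factorize $F\Phi|_{x=0}=Pg$, with $P$ positive and $g$ negative. As in the proof of
Theorem \ref{local}(2), $g_t=B[v]g$ with $v_j=P(t,\lambda_j)^{-1}b_j$. So this
factorization is (\ref{fac}) at $x=0$, and $\varphi_j(0,t)=b_j$. Uniqueness of $F$ gives
uniqueness of $v$. The last assertion follows from Theorem \ref{global}. \qed

For Schwartz $q_0$, the source-free equation has a global Schwartz solution
\cite{HNT}. The problem with sources then has a global smooth solution for all $b_j$.

\section{Solutions of the NLS equations with sources}

Fix $t>0$ with $q(\cdot,t)\in L^1\cap L^2$. For large $L$ put
\[
M(L)=\int_0^L|\bar q|^2dx,\qquad N=\frac{L}{\log L},\qquad
Z(\lambda)=e^{-\lambda L}\bar Y(L,\lambda).
\]
Then $\|Z\|\le1$ for $\R\lambda>0$. The function
$A(x,\lambda)=e^{-\lambda x}\bar Y_{22}(x,\lambda)$ satisfies
\[
A(L,\lambda)=1-\iint_{0<y<x<L}e^{-2\lambda(x-y)}\bar q(x)^*\bar q(y)A(y,\lambda)\,dy\,dx .
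\]
Since $|A|\le1$, for real $\lambda>0$ this gives
\begin{equation}\label{A}
|Z_{22}-1|\le\frac{M(L)}{2\lambda},\qquad
Z_{22}=1-\frac{M(L)}{2\lambda}+o(\lambda^{-1})\quad(\lambda\to+\infty).
\end{equation}

Let $u(x,\lambda)\sim e^{-\lambda x}(1,0)^T$, $x\to+\infty$, be the Jost solution of
the seed \cite{FT}. It is holomorphic for $\R\lambda>0$. Also $|u|\le e^{-x\R\lambda}$,
because $e^{x\R\lambda}|u|$ is nondecreasing in $x$. Put
\begin{equation}\label{p}
p=G(0,\lambda)u(0,\lambda)=\Psi|_{x=0}\,g\,e,\qquad e=\Phi|_{x=0}^{-1}\,u(0,\lambda).
\end{equation}
The vector $e$ is holomorphic and nonzero at each $\lambda_j$. From (\ref{inter}) and
$\|Y(L,\lambda)\|\ge|u(0,\lambda)|/|u(L,\lambda)|$ we get
$|Zp|\le\|G(L,\lambda)\|e^{-2L\R\lambda}$ and
$\|Z\|\ge|u(0,\lambda)|/(\|G(L,\lambda)\|\,\|G(0,\lambda)\|)$. Proposition \ref{rough}
then yields
\begin{equation}\label{Z}
|Zp|\le e^{-2L\R\lambda+CN},\qquad \|Z\|\ge e^{-CN},
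\end{equation}
locally uniformly in the right half-plane away from the $\lambda_j$.

Next we study $\eta_t=B[v]\eta$ near $s=\lambda-\lambda_j=0$. Assume $v_j\ne0$ on
$[0,t]$. Choose $\tilde v$ with $W(v_j,\tilde v)=1$, and write
$\eta=\alpha v_j+\beta\tilde v$. By (\ref{twist}),
\begin{equation}\label{ab}
\alpha_t=c_1\alpha+\Big(\frac1{2s}+c_2\Big)\beta,\qquad
\beta_t=(-\omega_j+sc_3)\alpha+c_4\beta,
\end{equation}
where the $c_i$ are smooth in time and holomorphic at $s=0$. In the variables
$(\alpha,|s|^{-1/2}\beta)$ all coefficients are $O(|s|^{-1/2})$. Therefore
\begin{equation}\label{half}
\log\|g\|\le C|s|^{-1/2},\qquad\log\|G(0,\lambda)\|\le C|s|^{-1/2}.
\end{equation}
If $\omega_j\equiv0$, the system for $(\alpha,\beta/s)$ is holomorphic at $s=0$. Then
$g$ and $G$ have at most a simple pole at $\lambda_j$.

\subsection{Solutions of finite mass}

\begin{theorem}\label{finite}
Let the seed be a Schwartz solution on $\mathbb R\times[0,T]$, and let the $v_j$ have
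no zeros on $[0,T]$. The following are equivalent:

{\rm(1)} all twists vanish on $[0,T]$;

{\rm(2)} $G$ is rational in $\lambda$, with at most simple poles, for all $x$ and
$t\in[0,T]$;

{\rm(3)} $\bar q(\cdot,t)\in L^2(\mathbb R)$ for all $t\in[0,T]$.
\end{theorem}
\pf We have just shown that (1) implies (2); the poles $-\lambda_j^*$ are covered by
symmetry. Assume (2). Lemma \ref{green} applies with $\kappa_j=2$ on sufficiently small
circles. So $G_1$ is bounded in $x$, and (\ref{inter}) gives (3).

Assume (3) and fix $t$. By Montel's theorem, $Z$ tends to a holomorphic matrix
$Z_\infty$ along a sequence $L\to\infty$. We have $Z_\infty\not\equiv0$ by (\ref{A}),
and $Z_\infty p=0$ by (\ref{Z}). Hence near $\lambda_j$ we can write $p=\chi p_0$, where
the vector $p_0$ is holomorphic and nonzero. The scalar $\chi$ is holomorphic and
nonzero for $s\neq0$, so $\chi=s^ke^{h(s)}$ with $k\in\mathbb Z$. By (\ref{half}),
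$\R h\le C|s|^{-1/2}$. The mean of $\R h$ over the circles $|s|=\text{const}$ is
constant, so the mean of $|\R h|$ is $O(|s|^{-1/2})$. Thus the Laurent series of $h$
has no negative powers, and $ge$ is meromorphic at $\lambda_j$.

For a Schwartz seed, $e^{-2i\lambda^2t}u$ solves both Lax equations \cite{FT}. So $e$
is independent of $t$ up to a holomorphic scalar factor. We thus have one solution of
$\eta_t=B[v]\eta$ which is meromorphic at $\lambda_j$ for every $t$. By Baire's theorem,
each time interval contains a subinterval on which the pole order is bounded. Lemma
\ref{pole} gives $\omega_j=0$ on a dense set, and (1) follows. \qed

\subsection{Twisted solutions and the growth of the mass}

We say that the $j$-th source is \emph{regularly twisted} on $[0,t]$ in either of the
following cases:
\begin{enumerate}
\item[(a)] $\omega_j$ has no zeros and has constant argument on $[0,t]$;
\item[(b)] all $v_k$ are real analytic near $0$, $\omega_j(0)\ne0$, and $t$ is
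sufficiently small.
\end{enumerate}

\begin{theorem}\label{mass}
Let $t>0$ and $q(\cdot,t)\in L^1\cap L^2$. Suppose that the sources with
$j\in\mathcal J$ are regularly twisted on $[0,t]$, and that the others satisfy
$v_j\ne0$ and $\omega_j\equiv0$ there. Then
\[
\lim_{L\to\infty}\frac{\log L}{L}\int_0^L|\bar q(x,t)|^2dx
=\lim_{L\to\infty}\frac{\log L}{L}\int_{-L}^0|\bar q(x,t)|^2dx
=2\sum_{j\in\mathcal J}(\R\lambda_j)^2 .
\]
\end{theorem}

By (\ref{Z}), each row of $Z$ gives a very accurate approximation to the ratio of the
components of $p$. The next two lemmas show that this forces $Z$ to be small near
$\lambda_j$.

\begin{lemma}\label{sl}
Let $j\in\mathcal J$. Near $\lambda_j$ we have $p=E\,(y,z)^T$, where the matrix $E$ is
holomorphic and invertible at $\lambda_j$, and $y,z$ have the following property. For
each constant $c$ there is a local coordinate $w$, vanishing at $\lambda_j$, in which
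$\mu=y/(z+cy)$ satisfies:

{\rm(i)} the poles of $\mu$ near $0$ are simple and form a sequence $w_k$, with residues
$\gamma_k$, such that
\[
w_k=(k+\delta)^{-2}+O(k^{-5}),\qquad \gamma_k=\tfrac2\pi k^{-4}(1+O(k^{-1})),\qquad
\delta\in\{0,\tfrac12\};
\]

{\rm(ii)} $\mu$ is uniformly bounded on a sequence of circles which surround $0$ and
shrink to it.
\end{lemma}
\pf Take $\eta=g(t',\lambda)e$ for $0\le t'\le t$, with $e$ fixed as in (\ref{p}). Since
$\omega_j\neq0$, we can eliminate $\alpha$ from (\ref{ab}):
\[
\beta_{t't'}+\frac{\omega_j}{2s}\beta=d_1\beta_{t'}+d_0\beta ,
\]
where $d_0,d_1$ are holomorphic at $s=0$. Put $\mathcal L=\int_0^t\sqrt{\omega_j}$ and
$\tau=\pi\mathcal L^{-1}\int_0^{t'}\sqrt{\omega_j}$. In case (a), $\tau$ runs through
$[0,\pi]$. In case (b), the coefficients extend holomorphically to complex $t'$ near
$0$, and $\int_0^{t'}\sqrt{\omega_j}$ is a conformal map there. We then integrate from
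$0$ to $t$ along the path on which $\tau\in[0,\pi]$.

Multiplying $\beta$ by a nonvanishing factor removes the first derivative and gives
\[
-y_{\tau\tau}+\Theta(\tau,s)y=\zeta^2y,\qquad \zeta^2=\frac{\mathcal L^2}{2\pi^2s},
\]
with $\Theta$ smooth in $\tau$ and holomorphic at $s=0$. The vectors $\eta$ and
$(y,y_\tau)^T$ are related by a matrix which is holomorphic and invertible at $s=0$. So
$p=E(y,z)^T$, where now $y=y(\pi)$ and $z=y_\tau(\pi)$. The initial values of $y$ and
$y_\tau$ are holomorphic and do not both vanish at $s=0$.

Let $y_1,y_2$ be the solutions with initial values $(1,0)$ and $(0,1)$. Write $O_k$ for
$O(|\zeta|^{-k}e^{\pi|\Ima\zeta|})$, and put
$\Theta_0=\frac12\int_0^\pi\Theta(\tau,0)d\tau$. Iterating the Volterra equations and
integrating by parts once gives the classical estimates at $\tau=\pi$:
\[
\begin{aligned}
&y_1=\cos\pi\zeta+O_1,&&y_{1,\tau}=-\zeta\sin\pi\zeta+\Theta_0\cos\pi\zeta+O_1,\\
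&y_2=\zeta^{-1}\sin\pi\zeta+O_2,&&y_{2,\tau}=\cos\pi\zeta+\Theta_0\zeta^{-1}\sin\pi\zeta+O_2 .
\end{aligned}
\]
Up to a nonvanishing factor, our solution is either $y_1+h(s)y_2$ or $y_2+sh(s)y_1$, with
$h$ holomorphic. Put $\delta=0$ in the first case and $\delta=\frac12$ in the second,
and let $\theta=\pi(\zeta-\delta)$, $\R\zeta\ge0$. In both cases there is a constant $b$
such that, up to a common factor,
\[
y=\cos\theta+O_1,\qquad z+cy=-\zeta\sin\theta+b\cos\theta+O_1 .
\]
Hence $\mu$ is bounded on $|\zeta|=k+\delta+\frac12$. By Rouch\'e's theorem, the large
zeros of $z+cy$ are simple and equal to
\[
\zeta_k=k+\delta+\frac{b}{\pi k}+O(k^{-2}).
\]
By Cauchy's estimate for the derivative of the error term, the residue of $\mu$ in the
variable $\zeta$ is $-(\pi k)^{-1}(1+O(k^{-1}))$. Now take
$w=(\zeta^2-2b/\pi)^{-1}$. \qed

The next lemma adapts the positivity argument for rational approximation of Markov
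functions \cite[Ch.~6]{ST} to poles that are not real.

\begin{lemma}\label{key}
Let $\mu$ satisfy {\rm(i)} and {\rm(ii)}. Fix $K>0$ and a small $\rho>0$ such that no pole
lies on $|w|=\rho$. There is a constant $C$ with the following property for all large
$N$. If $f,\tilde f$ are holomorphic on $|w|\le4\rho$ and
\[
|f|\le K,\qquad\max_{|w|\le\rho}|f|\ge e^{-KN},\qquad
\max_{|w|=\rho}|f\mu+\tilde f|\le e^{-2X},
\]
then $|f|\le e^{-X+CN}$ for $|w|\le KN^{-2}$.
\end{lemma}
\pf By Jensen's formula, $f$ has $O(N)$ zeros in $|w|\le2\rho$. Write $f=D_0f_0$, where
$D_0$ is the monic polynomial with these zeros. The maximum principle and Harnack's
inequality give $e^{-CN}\le|f_0|\le e^{CN}$ for $|w|\le\rho$.

Let $J=\lfloor N^{2/3}\rfloor$. Let $\Pi$ be the monic polynomial whose zeros are the
poles $w_k$ with $k\le J$ and $|w_k|<\rho$. Put $D=D_0\Pi$, and fix an integer
$d\geq\deg D$ with $N\le d\le CN$.

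Let $S=\{w_k:k>J\}\cup\{0\}$. By (i), the distance from $w_k$ to the other points of $S$
is at least a constant times $k^{-3}$, while $\Ima w_k=O(k^{-5})$. Hence
\begin{equation}\label{slope}
|\Ima(w-w')|\le CJ^{-2}|w-w'|,\qquad w,w'\in S .
\end{equation}
For each zero $\xi$ of $D$ choose a nearest point $\xi_0\in S$, and put
$\tilde\xi=\xi^*+2i\Ima\xi_0$. Let $\tilde D$ be the monic polynomial with zeros
$\tilde\xi$. For $k>J$,
\[
w_k-\tilde\xi=(w_k-\xi)^*+2i\Ima(w_k-\xi_0),\qquad|w_k-\xi_0|\le2|w_k-\xi| .
\]
By (\ref{slope}) and $dJ^{-2}\to0$, we get $\tilde D(w_k)=D(w_k)^*(1+o(1))$ uniformly in
$k>J$.

By (ii), the residue theorem applies to $\mu D\tilde D$. Since
$\tilde f\,\Pi\tilde D/f_0$ is holomorphic in $|w|\le\rho$,
\[
\sum_{k>J}\gamma_kD(w_k)\tilde D(w_k)
=\frac1{2\pi i}\oint_{|w|=\rho}(f\mu+\tilde f)\frac{\Pi\tilde D}{f_0}\,dw .
\]
The right side is at most $e^{-2X+CN}$ in modulus. The $k$-th term on the left is
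$\frac2\pi k^{-4}|D(w_k)|^2(1+o(1))$. Taking real parts, we find
$|D(w_k)|\le k^2e^{-X+CN}$ for all $k>J$.

Now interpolate $D$ at the nodes $w_{d+1},\dots,w_{2d+1}$. They are $O(d^{-2})$ and
satisfy $|w_k-w_l|\ge C^{-1}|k-l|d^{-3}$. For $|w|\le KN^{-2}$, the Lagrange basis
polynomials are therefore bounded by
\[
\frac{(Cd)^d}{l!\,(d-l)!}\le e^{C'd},\qquad l=0,\dots,d .
\]
So $|D|\le e^{-X+CN}$ on this disc. There we also have
$|\Pi|\ge(CJ^{2})^{-J}\ge e^{-N}$. Since $f=Df_0/\Pi$, the lemma follows. \qed

\noindent\textbf{Proof of Theorem \ref{mass}.} Fix a small $\varepsilon>0$.

\emph{Step 1.} We claim that, for $j\in\mathcal J$ and large $L$,
\begin{equation}\label{small}
\|Z(\lambda)\|\le e^{-(a_j-\varepsilon)L}\qquad\text{for }|\lambda-\lambda_j|\le N^{-2}.
\end{equation}
Apply Lemma \ref{sl} with $c=0,1,2$. This gives three functions $\mu_c$ and three
coordinates $w$. Choose $\rho$ so small that $\R\lambda\ge a_j-\varepsilon/2$ on the
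three circles $|w|=\rho$, and so that $z+cy\neq0$ on the corresponding circle. Fix
$\lambda_0\ne\lambda_j$ inside all three. For $c,c'\in\{0,1,2\}$ put
\[
\ell_c=(1,-c)^T,\qquad f=\ell_{c'}^TZE\,\ell_c,\qquad\tilde f=\ell_{c'}^TZE\,(0,1)^T .
\]
These functions are holomorphic and bounded near $\lambda_j$, uniformly in $L$, and
\[
f\mu_c+\tilde f=\frac{\ell_{c'}^TZp}{z+cy}.
\]
By (\ref{Z}), this is at most $e^{-2X}$ on the circle, with $X=(a_j-\varepsilon/2)L-CN$.

Any two of the $\ell_c$ form a basis, and $\|Z(\lambda_0)\|\ge e^{-CN}$. So
$|ZE\ell_c|\ge e^{-CN}$ at $\lambda_0$ for at least two values of $c$. For each of them,
$|f(\lambda_0)|\ge e^{-CN}$ for at least two values of $c'$. Lemma \ref{key} applies to
these four functions, and together they bound $\|ZE\|$. Since $N=o(L)$, this proves
(\ref{small}).

\emph{Step 2: lower bound.} On the circle $|\lambda-\lambda_j|=N^{-2}$ we have
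$\Lambda_j=(2+o(1))\log L$, and the other $\Lambda_k$ are bounded. Put
$\kappa_j=\frac12(a_j-2\varepsilon)N$. By (\ref{small}), the subharmonic function
\[
\log|Z_{22}|+\sum_{j\in\mathcal J}\kappa_j\Lambda_j
\]
is nonpositive on these circles. It is also nonpositive on the imaginary axis and is
bounded above. So it is nonpositive in the right half-plane outside the circles.
Letting $\lambda\to+\infty$ and using (\ref{A}), we get
\[
M(L)\ge4\sum_{j\in\mathcal J}a_j\kappa_j=2N\sum_{j\in\mathcal J}a_j(a_j-2\varepsilon).
\]

\emph{Step 3: upper bound.} On the same circles, (\ref{small}) gives
$\|\bar Y(L,\lambda)\|\le Ce^{\varepsilon L}$. There we also have
$\|G(0,\lambda)\|\le e^{CN}$ by (\ref{half}), and $\|Y(L,\lambda)\|\le Ce^{a_jL}$. By
(\ref{inter}),
\[
\log\|G(L,\lambda)\|\le(a_j+\varepsilon)L+CN .
\]
So Lemma \ref{green} applies with $\kappa_j=\frac12(a_j+2\varepsilon)N$ for
$j\in\mathcal J$. At the other $\lambda_j$ the pole of $G$ is at most simple, and we take
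$\kappa_j=2$. By (\ref{inter}) and $q\in L^2$,
\[
M(L)\le2\|G_1(L)\|+O(1)\le2N\sum_{j\in\mathcal J}a_j(a_j+2\varepsilon)+O(1).
\]
Letting $\varepsilon\to0$ proves the limit for $[0,L]$.

The substitution $x\to-x$, $\psi\to\sigma_1\psi$ preserves the form of the
$x$-equation. In (\ref{p}) it changes only the factors holomorphic at $\lambda_j$. The
same proof therefore applies to $[-L,0]$. \qed

\noindent\textbf{Example of solution.} Take $m=1$, $q=0$ and the constant vector
$v_1=(\nu,0)^T$ with $\nu>0$. Then $\Phi=e^{-(\lambda x+2i\lambda^2t)\sigma_3}$ and
\[
g=I\cosh t\vartheta+\frac{\sinh t\vartheta}{\vartheta}B,\qquad
B=\frac{\nu^2}{2}\begin{pmatrix}0&(\lambda-\lambda_1)^{-1}\\(\lambda+\lambda_1^*)^{-1}&0\end{pmatrix},
\qquad\vartheta^2=-\det B .
\]
Formula (\ref{twist}) gives $\omega_1=-\nu^4/(4a_1)$, so (a) holds for every $t$. The
solution is smooth on $\mathbb R^2$ and $\bar q(x,0)=0$. Nevertheless, for every $t>0$ and
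every $\nu>0$,
\[
\int_{-L}^L|\bar q(x,t)|^2dx\sim\frac{4(\R\lambda_1)^2L}{\log L},\qquad L\to\infty .
\]
No finite Darboux transformation of a source-free seed produces this solution.

\medskip\noindent\textbf{Remark.} A bright soliton with eigenvalue $\lambda_j$ has mass
$4a_j$. The mass in Theorem \ref{mass} is thus that of $a_jL/(2\log L)$ such solitons on
each side of the origin. We do not prove a pointwise decomposition into solitons. For
smooth twists outside cases (a) and (b), Proposition \ref{rough} and Theorem
\ref{finite} still apply, but the exact rate remains open.

\end{document}
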